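# Exact mismatch window for supercritical symmetry breaking in linear lattices with a pair of χ⁽²⁾ sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all localized modes in the semi-infinite gap of a linear chain with two second-harmonic-generating sites, for every distance $l$ and mismatch $q$. We prove that the symmetry-breaking bifurcation (SBB) is supercritical in a single window $q_-(l)<q<q_+(l)$, which contains $q=0$, and subcritical on both sides of it. The lower edge is always finite, and the upper edge is infinite only for $l=1$. This corrects the earlier picture, in which there is one critical mismatch for $l\ge2$ and none for $l=1$. The stability of the symmetric and asymmetric branches is determined for all $l$ and $q$. The antisymmetric branch turns out to bifurcate too. It generates vortex modes with opposite fluxes of the two harmonics, some of which are proved to be spectrally stable. On the square lattice with distant nonlinear sites, the SBB is subcritical for every $q$.

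## I. Introduction and the model

Self-attraction can make a wave in a mirror-symmetric structure concentrate on one side, as it does in the discrete self-trapping dimer [1]. The SBB is *supercritical* if the total power grows along the emerging asymmetric branch, and *subcritical* if it initially decreases. Solvable examples are provided by a cubic nonlinearity confined to two points of a line [2] or two sites of a chain [3,4]. The analogous square lattice was studied in Ref. [5].

For the quadratic nonlinearity, exact modes are known for one thin layer [6] and for two layers [7]. The stationary states of the isolated dimer were analyzed in Ref. [8]. In uniformly nonlinear arrays, Xu and Sukhorukov [9] predicted *spatial-spectral vortices*, in which power circulates through both harmonics.

The closest work is that of Brazhnyi and Malomed [10], who introduced the model

$$
\begin{aligned}
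i\,du_m/dz+\tfrac12\Delta u_m+(\delta_{m,0}+\delta_{m,l})\,u_m^*v_m&=0,\\
2i\,dv_m/dz+\tfrac12\Delta v_m-qv_m+\tfrac12(\delta_{m,0}+\delta_{m,l})\,u_m^2&=0 .
\end{aligned}\tag{1}
$$

Here $\Delta u_m=u_{m+1}+u_{m-1}-2u_m$, and the conserved power is $N=\sum_m(|u_m|^2+4|v_m|^2)$. They obtained real modes, in an implicit form for general $l$, and tested their stability numerically. They concluded that the SBB is supercritical below one positive value of $q$ if $l\ge2$, and for all $q$ if $l=1$. They found no bifurcation of the antisymmetric modes.

Our aim is to establish the bifurcation and stability diagram on the infinite chain by proof. Below, *stable* means nonlinearly orbitally stable in $\ell^2$, and *unstable* means that the linearization has a positive eigenvalue. The propagation constant ranges over $k>k_{\lim}=\max(0,-q/4)$, as in Ref. [10].

**Main result.** *For every $l\ge1$ and $q$, the symmetric branch has exactly one SBB point, $k_c$. There are thresholds*

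$$-\infty<q_s(l)<q_-(l)<0<q_+(l)\le\infty,$$

*with $q_+=\infty$ if and only if $l=1$, such that:*

1. *For $q_-\le q\le q_+$, the SBB is supercritical and all asymmetric modes are stable.*
2. *For $q<q_-$ or $q>q_+$, the SBB is subcritical. The asymmetric branch has exactly one turning point, and is unstable before it and stable after it.*
3. *The symmetric modes are unstable for $k>k_c$. For $k<k_c$, they are all stable if $q\ge0$ and all unstable if $q\le q_s$. If $q_s<q<0$, they pass from unstable to stable at exactly one point of $(k_{\lim},k_c)$.*

Section II classifies the modes. Section III contains the estimates behind the main result. Section IV completes its proof and treats the vortex modes and the square lattice. Section V concludes the paper.

## II. Analytical considerations

### A. The general solution

Let $(u_m,v_m)=(e^{ikz}U_m,e^{2ikz}V_m)$ with complex $U,V\in\ell^2$, and put $\mu=4k+q$. For $\lambda>0$, define

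$$c=\cosh\kappa=1+\lambda,\quad s=\sinh\kappa,\quad x=l\kappa,\quad \sigma=\frac1{ls},\quad \tau=\frac c{ls},\quad \varepsilon=\frac1{l^2}.$$

Then $\tau^2=\sigma^2+\varepsilon$, $\sigma\le1/x\le\tau$, $d\tau/dx=-\sigma^2$ and $d\sigma/dx=-\sigma\tau$. Subscripts 1 and 2 refer to $\lambda=k$ and $\lambda=\mu$, and

$$a=e^{-x_1},\qquad b=e^{-x_2}.$$

A dot denotes $d/d\lambda$. A prime denotes $d/dk$ at fixed $q$, that is, $\partial_k+4\partial_\mu$.

The modes are the critical points of the action

$$S=\langle U,(k-\tfrac12\Delta)U\rangle+\langle V,(\mu-\tfrac12\Delta)V\rangle-\mathrm{Re}\sum_{m=0,l}U_m^{*2}V_m .$$

At fixed $U_0,U_l$, this is a uniformly convex quadratic function of all the other variables. Minimizing over them therefore preserves the critical points, as well as the negative index and nullity of the Hessian.

The kernel of $(\lambda-\frac12\Delta)^{-1}$ is $e^{-\kappa|m|}/s$. Write $U_j=[2s_1s_2/(1-a^2)]^{1/2}\xi_j$ for $j=0,l$. The minimum equals $2s_1^2s_2(1-a^2)^{-2}R$, where

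$$R=|\xi_0|^2+|\xi_l|^2-2a\,\mathrm{Re}\,\xi_0^*\xi_l-\tfrac12\left[|\xi_0|^4+|\xi_l|^4+2b\,\mathrm{Re}(\xi_0^*\xi_l)^2\right].$$

We remove the common phase with the Stokes variables $X+iY=2\xi_0^*\xi_l$ and $Z=|\xi_0|^2-|\xi_l|^2$. With $r=(X^2+Y^2+Z^2)^{1/2}=|\xi_0|^2+|\xi_l|^2$,

$$R=r-aX-\tfrac14\left[(1+b)X^2+(1-b)Y^2+2Z^2\right].$$

The nonzero critical points satisfy

$$X\Big(\frac1r-\frac{1+b}2\Big)=a,\qquad Y\Big(\frac1r-\frac{1-b}2\Big)=0,\qquad Z\Big(\frac1r-1\Big)=0 .$$

Since $Y$ and $Z$ cannot both be nonzero, *there are exactly four families*:

| Family | $r$ | $X$ | $Y,\ Z$ | Exists |
|---|---|---|---|---|
| symmetric | $\frac{2(1-a)}{1+b}$ | $r$ | $Y=Z=0$ | always |
| antisymmetric | $\frac{2(1+a)}{1+b}$ | $-r$ | $Y=Z=0$ | always |
| asymmetric | $1$ | $\frac{2a}{1-b}$ | $Y=0,\ Z=\pm\sqrt{1-X^2}$ | $2a+b<1$ |
| vortex | $\frac2{1-b}$ | $-\frac ab$ | $Y=\pm\sqrt{r^2-X^2},\ Z=0$ | $a(1-b)<2b$ |

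The first three are lattice analogs of the modes of Ref. [7]. The full fields are

$$V_m=\frac1{2s_2}\sum_{j=0,l}U_j^2e^{-\kappa_2|m-j|},\qquad U_m=\frac1{s_1}\sum_{j=0,l}U_j^*V_je^{-\kappa_1|m-j|}.$$

At a critical point, $R=(r-aX)/2$. The actions of the symmetric, asymmetric and vortex modes are therefore

$$S_{\rm s}=\frac{2s_1^2s_2}{(1+a)^2(1+b)},\quad
S_{\rm as}=\frac{s_1^2s_2}{(1-a^2)^2}\Big(1-\frac{2a^2}{1-b}\Big),\quad
S_{\rm v}=\frac{s_1^2s_2}{(1-a^2)^2}\Big(\frac2{1-b}+\frac{a^2}b\Big).\tag2$$

On each branch, $N=S'$. We also note the identity

$$S_{\rm s}-S_{\rm as}=\frac{s_1^2s_2\,(1-2a-b)^2}{(1-a^2)^2(1-b^2)}.\tag3$$

### B. Bifurcation points

As $k$ grows from $k_{\lim}$, the sum $2a+b$ decreases from a value above 1 to zero. Hence there is a unique SBB point $k_c$, given by

$$2a+b=1.\tag4$$

We parametrize this critical curve by $a\in(0,1/2)$. As $a$ grows, $k$ decreases and $\mu$ increases, so $q$ increases from $-\infty$ to $+\infty$.

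The vortex modes branch off the antisymmetric ones at $a(1-b)=2b$. They do so in the direction $Y$, which a real ansatz misses. Between the nonlinear sites they carry the flux

$$\mathrm{Im}\,U_m^*U_{m+1}=\frac{s_1}{\sinh x_1}\,\mathrm{Im}\,U_0^*U_l\ne0 .$$

By conservation of power, the second harmonic carries the opposite flux. They are thus exact solutions of the type predicted in Ref. [9].

The vortices exist for $\mu<\mu_{\rm v}(k)$, where the boundary is $e^{x_2}=1+2e^{x_1}$. On it,

$$\frac{d\mu_{\rm v}}{dk}=(1-b)\frac{s_2}{s_1}\le(1-b)\frac{\sinh x_2}{\sinh x_1}=\frac{2(1-b^2)}{1-a^2}.$$

This slope diverges at $k=0$. Wherever it is at least 4, we have $a^2>1/2$, hence $\tau_1>1$. Its logarithmic derivative in $x_1$, which is $b+(1-b)\tau_2-\tau_1$, is then negative. So $\mu_{\rm v}(k)-4k$ rises from a positive value to a single maximum $q_{\rm v}(l)$, and then falls to $-\infty$. *Vortices exist precisely for $q<q_{\rm v}(l)$, on one bounded interval of $k$.*

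### C. Stability criteria

The linearization about a mode is $JL$. Here $J$ is bounded, invertible and skew-adjoint, and $L$ is the Hessian of $S$, whose essential spectrum is positive. The number $n(L)$ of negative eigenvalues equals that of

$$\nabla^2R=\mathrm{diag}\Big(\frac1r-\frac{1+b}2,\ \frac1r-\frac{1-b}2,\ \frac1r-1\Big)-\frac{\mathbf e\mathbf e^{T}}r,\qquad \mathbf e=\frac{(X,Y,Z)}r .$$

- For symmetric modes, the $X$ direction is negative and the $Y$ direction is positive. The $Z$ direction is positive for $k<k_c$ and negative for $k>k_c$.
- For antisymmetric modes, $X$ and $Z$ are negative. The $Y$ direction is positive exactly where vortices exist.
- For asymmetric modes, $Y$ is positive and the $XZ$ block has determinant $-(1-b)Z^2/2$. Hence $n(L)=1$.
- For vortices, the diagonal part is $(-b,0,-\frac{1+b}2)$ and $Y\neq0$. Hence $n(L)=3$.

Away from the bifurcation points, $\ker L$ consists only of the phase rotation.

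We use two published results. First, a mode with this kernel, $n(L)=1$ and $N'>0$ is orbitally stable [11]. Second, the index formula [12] states that

$$n_r+2n_c+2n_i+n_0=n(L).\tag5$$

Here $n_r$ and $n_c$ count the eigenvalues of $JL$ on the positive axis and in the open first quadrant. The integer $n_i\ge0$ counts nonpositive directions of $L$ associated with imaginary pairs. For the above kernel, $n_0=1$ if $N'>0$ and $n_0=0$ if $N'<0$. If the kernel is trivial, $n_0=0$.

Thus a mode with $n(L)=1$ is stable if $N'>0$ and unstable if $N'<0$.

For symmetric and antisymmetric modes, we can also apply Eq. (5) to the invariant subspace of parity-breaking perturbations, represented by $Y$ and $Z$. If one of these directions is negative and the other positive, then $n_r=1$ in that subspace. Hence *symmetric modes are unstable for $k>k_c$, and antisymmetric modes are unstable wherever vortices exist.*

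It remains to find the sign of $N'=S''$.

## III. Turning points and the type of the bifurcation

### A. The asymmetric branch

Put $\mathcal DS=(s_2^3S'')'$. We will show that

$$\mathcal DS_{\rm as}\ge25\,c_1c_2^2\qquad\text{for }k\ge k_c .\tag6$$

Let $E=s/(2\sinh x)$. Equation (2) can be written as

$$S_{\rm as}=s_1^2s_2-g(k)s_2-2f(k)h(\mu),\qquad f=E^2,\quad g=e^{-2x}E^2,\quad h=(1+e^{-x})E=\frac s{e^x-1}.$$

Here $1/E$ is twice a Chebyshev polynomial of the second kind in $1+\lambda$, with all its zeros at $\lambda<0$. Thus $E$ is completely monotone, meaning that its derivatives alternate in sign. So is $e^{-x}$, because $\dot\kappa=[\lambda(\lambda+2)]^{-1/2}$ is. Therefore $f,g,h$ are completely monotone.

Any such function $\phi$ is the Laplace transform of a positive measure. The Cauchy–Schwarz inequality gives $\ddot\phi^2\le\dot\phi\,\dddot\phi$, and hence

$$\dddot\phi+2y\ddot\phi\le y^2|\dot\phi|\qquad(y\ge0).\tag7$$

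For a product $\phi(k)\psi(\mu)$, differentiation gives

$$\mathcal D(\phi\psi)=\psi\,(s_2^3\dddot\phi+12c_2s_2\ddot\phi)+12s_2^3\ddot\phi\dot\psi+48s_2^3\dot\phi\ddot\psi+96c_2s_2\dot\phi\dot\psi+64\phi\,\frac{d(s_2^3\ddot\psi)}{d\mu}.\tag8$$

For $\psi=s_2$, this is $s_2^4\dddot\phi+24c_2s_2^2\ddot\phi+(96c_2^2-48)\dot\phi$. Using Eq. (7) for $g$, we obtain

$$\mathcal D(s_1^2s_2)\ge96c_1c_2^2,\qquad \mathcal D(gs_2)\le96c_2^2|\dot g| .\tag9$$

We need two more facts about $h$. The function $h+s/2=\frac s2\coth(x/2)$ increases, since $\coth\kappa>1/\kappa>l/\sinh x$. This gives $s|\dot h|\le c/2$. Also, with $\zeta=\coth(x/2)$,

$$\frac{d(s^3\ddot h)}{d\lambda}=h_{\kappa\kappa\kappa}-h_\kappa=\frac{l^3s(\zeta^2-1)}8\left[6\tau\zeta-3\zeta^2+1-4\varepsilon\right]\le0 .$$

To check the sign, fix $x$ and note that

$$\tau=\sqrt\varepsilon\coth(x\sqrt\varepsilon)=\frac1x+\sum_{j\ge1}\frac{2x\varepsilon}{x^2\varepsilon+\pi^2j^2}$$

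is concave in $\varepsilon$. The bracket vanishes at $\varepsilon=1$ and $\varepsilon=1/4$, so it is nonpositive for $\varepsilon\le1/4$. This covers every integer $l$.

For the product $fh$, the second, third and fifth terms of Eq. (8) are therefore nonpositive. Using Eq. (7), $1-b\ge2a$ and $a\le1/2$, we find

$$\mathcal D(fh)\le c_2^2|\dot f|\Big(\frac{36b}{1-b}+48\Big)\le24c_2^2\,\frac{|\dot f|}a .\tag{10}$$

Finally, $ls_1\le c_1x_1$, $x_1\ge\ln2$ and $x\coth x-1\le x^2/3$ imply

$$|\dot g|\le\frac{4c_1x_1}{(1-a^2)(e^{2x_1}-1)^2}<0.411\,c_1,\qquad
\frac{|\dot f|}a\le c_1\frac{x_1\coth x_1-1}{2a\sinh^2x_1}\le\frac{2c_1x_1^2e^{-x_1}}{3(1-a^2)^2}<0.642\,c_1 .$$

Equations (9) and (10) now give $\mathcal DS_{\rm as}\ge(96-40-31)c_1c_2^2$, which is Eq. (6).

Consequently, $s_2^3N_{\rm as}'$ increases strictly to $+\infty$. *The branch has no turning point at $k>k_c$ if $N_{\rm as}'(k_c)\ge0$, and exactly one otherwise.*

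### B. The symmetric branch

Write $S_{\rm s}=2p(k)^2p(\mu)$ with $p=s/(1+e^{-x})$. Define $\eta=\dot p/p$, $\theta=-p\ddot p/\dot p^2$ and $w=\eta_1/\eta_2$. Then

$$\Phi\equiv\frac{S_{\rm s}''}{S_{\rm s}}=2(1-\theta_1)\eta_1^2+16\eta_1\eta_2-16\theta_2\eta_2^2 .\tag{11}$$

Explicitly, with $\gamma=1/(e^x+1)$,

$$\eta=\frac ls(\tau+\gamma),\qquad 1-\theta=\frac{\varepsilon+\gamma(3\tau-1+3\gamma)}{(\tau+\gamma)^2}.\tag{12}$$

Since $\tau\ge1/x$, we have $\theta<1$ for $x\le3$. For $x>3$, we have $\theta-1\le x(x-3)e^{-x}\le4e^{-7/2}<1/8$.

The function $1/p=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1+\cos ly}{\lambda+1-\cos y}\,dy$ is a Stieltjes function. Hence $p$ is a complete Bernstein function. In particular, it is concave, and $\eta=\int_0^\infty\chi(y)(\lambda+y)^{-2}dy$ for some $0\le\chi\le1$ [13]. Together with $\eta\ge c/s^2\ge1/(2\lambda)$, this gives

$$\theta\ge0,\qquad\dot\eta<0,\qquad\ddot\eta\le3|\dot\eta|/\lambda\le6\eta|\dot\eta| .\tag{13}$$

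We also need a lower bound on $\dddot p$. For increasing $\phi$, the quantity

$$\Sigma(\phi)=\dddot\phi-\frac{3\ddot\phi^2}{2\dot\phi}=\min_y\left(\dddot\phi+3y\ddot\phi+\tfrac32y^2\dot\phi\right)$$

is superadditive. It vanishes for $\lambda$ and for $-1/(\lambda+\lambda_j)$.

Now $2p-s=s\tanh(x/2)$ is the minimum of

$$\tfrac12\sum_{m=0}^{l-1}(U_{m+1}-U_m)^2+\lambda+\lambda\sum_{m=1}^{l-1}U_m^2\qquad\text{at }U_0=U_l=1 .$$

Diagonalizing the interior block shows that it equals $\lambda+\mathrm{const}-\sum_j d_j/(\lambda+\lambda_j)$, with $d_j\ge0$ and $\lambda_j>0$. Therefore

$$\Sigma(p)\ge\tfrac12\Sigma(s)\ge\frac{3c}{4s^5}.\tag{14}$$

Let $k\le k_c$, so that $\max(a,b)\ge1/3$. There are two cases.

*If $\mu\ge k$, then $\Phi>0$.* Indeed, $x_1\le\ln3$ gives $\theta_1<1$. Moreover, $w\ge s_2/s_1\ge x_2/x_1$. If $x_2\le3$, then $w\ge1>\theta_2$. If $x_2>3$, then $w>2>\theta_2$.

*If $\mu<k$ and $\Phi=0$, then $\Phi'>0$.* Here $w<1$, $b>1/3$, $c_2<5/3$ and $\theta_2<1$. Equation (14) gives $d^3(p^2)/d\lambda^3\ge(3\theta^2-6\theta)\eta^3p^2\ge-3\eta^3p^2$. Hence

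$$\frac{S_{\rm s}'''}{S_{\rm s}\eta_2^3}\ge-3w^3+24(1-\theta_1)w^2+96\theta_2(\theta_2-w)+64\frac{\Sigma(p)}{p\eta^3}\bigg|_{\lambda=\mu}.$$

At a zero of $\Phi$, we have $\theta_2-w=(1-\theta_1)w^2/8$. The first three terms thus sum to at least $-3-36/8=-7.5$. Since $\eta\le c(1+\gamma x)/s^2$ and $\gamma x<1/3$, the last term is at least

$$\frac{48(1+b)}{c_2^2(4/3)^3}>9.7 .$$

This proves $\Phi'>0$.

Thus $N_{\rm s}'$ has at most one zero in $(k_{\lim},k_c]$, and it increases through that zero. For $q\ge0$, it is positive throughout. For $q<0$, it is negative near $k_{\lim}$, where $w\to0$ and $\theta_2\to1$.

Next, regard $k$ and $\mu$ as independent. The first term of Eq. (11) is $2\dot\eta_1+4\eta_1^2$. At a zero of $\Phi$, Eq. (13) and $\eta_2>\eta_1$ give

$$\partial_k\Phi=2\ddot\eta_1+8\eta_1\dot\eta_1+16\dot\eta_1\eta_2\le|\dot\eta_1|(4\eta_1-16\eta_2)<0 .$$

As $\Phi'>0$, it follows that $\partial_\mu\Phi>0$. Along the curve (4), $\Phi$ can therefore cross zero only upward as $q$ grows. It is negative as $q\to-\infty$, where again $w\to0$ and $\theta_2\to1$, and positive at $q=0$. Hence *$N_{\rm s}'(k_c)$ changes sign at a unique $q_s<0$.*

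### C. The bifurcation at $l=1$

In this case $4S_{\rm as}=e^{2\kappa_1}s_2-e^{\kappa_2}-1$, so

$$\frac{a^2s_2^3}{4(1-a^2)}N_{\rm as}'=\frac{a^2(1-3a^2)s_2^4}{2(1-a^2)^4}+\frac{2ac_2s_2^2}{(1-a^2)^2}-1 .\tag{15}$$

On the curve (4), $s_2=2a(1-a)/(1-2a)$. Both $s_2$ and $(1-3a^2)s_2$ increase with $a$, because $a(1-a)$ and $(1-3a^2)/(1-2a)$ do. The right-hand side of Eq. (15) therefore increases strictly from $-1$ to $+\infty$. It equals $27/16$ at $a=1/3$, where $q=-2$.

Hence *$N_{\rm as}'(k_c)$ changes sign once, from negative to positive, at a finite $q_-(1)<-2$.*

### D. The bifurcation at $l\ge2$

Put

$$\alpha=\frac a{1+a},\quad \beta=\frac b{1+b},\quad \nu=1-\beta,\quad T=\tau_1+\alpha,\quad W=\tau_2+\beta,\quad t=\frac{\sigma_2}{\sigma_1}.$$

On the curve $b=1-2a$, Eq. (3) gives

$$\frac{S_{\rm s}''-S_{\rm as}''}{S_{\rm s}}=\frac{2l^2}{s_1^2}\,\frac{(a+2bt)^2}{a(1-a)^2}.$$

Combining this with Eqs. (11) and (12), we find $N_{\rm as}'(k_c)=2l^2S_{\rm s}F/s_1^2$, where

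$$F=A+8t(B-tC),\tag{16}$$

$$A=\varepsilon+\alpha(3\tau_1-1+3\alpha)-\frac a{(1-a)^2},\qquad B=TW-2\beta\nu,\qquad C=\sigma_2^2-\beta\tau_2+\frac b{1-b}.$$

We prove that $F$ has exactly two zeros. A subscript $a$ denotes the derivative along the curve. We have $t_a=-\Lambda t$, with $\Lambda=\tau_1/a+2\tau_2/b$, and

$$
\begin{aligned}
A_a&=\frac{3\sigma_1^2}{1+a}+\frac{3\tau_1-1+6\alpha}{(1+a)^2}-\frac{1+a}{(1-a)^3},\qquad T_a=\frac{\sigma_1^2}a+\frac1{(1+a)^2},\\
B_a&=T_aW-\frac2b\left[T\sigma_2^2+\beta\nu(T-2+4\beta)\right],\\
-C_a&=\frac2b\Big[\sigma_2^2(2\tau_2-\beta)-\beta\nu\tau_2+\frac b{(1-b)^2}\Big].
\end{aligned}
$$

At fixed $y=e^{-x}$, the functions $\sigma$ and $\tau$ are monotone in $\varepsilon$. For all $0\le\varepsilon\le1/4$, this gives

$$\frac{\sqrt y}{1-y}\le\sigma\le\frac1{\ln(1/y)}\le\tau\le\frac{1+y}{2(1-y)} .\tag{17}$$

The three bounds increase with $y$. Their rounded values at the endpoints used below are:

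| $y$ | $1/10$ | $1/4$ | $3/8$ | $9/20$ | $1/2$ |
|---|---|---|---|---|---|
| $\sqrt y/(1-y)$ | 0.3514 | 0.6667 | 0.9798 | 1.2197 | 1.4142 |
| $1/\ln(1/y)$ | 0.4343 | 0.7213 | 1.0195 | 1.2523 | 1.4427 |
| $(1+y)/(2-2y)$ | 0.6111 | 0.8333 | 1.1 | 1.3182 | 1.5 |

**(i) For $0<a\le1/4$, $F<0$.** Here $t>1.9$, $T<1.04$, $A<1$ and $\tau_2>1.44$. Thus $B\le T(\tau_2+\frac12)<1.41\tau_2$, while $C\ge\tau_2^2-\frac12\tau_2+\frac34>\tau_2$. So $F<1-8\cdot1.9\cdot0.49\,\tau_2<0$.

**(ii) For $1/4\le a\le3/8$, $F/t^2$ has a positive derivative.** Here $1/4\le b\le1/2$, and

$$t^2(F/t^2)_a=(A_a+2\Lambda A)-8t^2C_a+8t(B_a+\Lambda B).$$

We have $A_a>-5.7$, $\Lambda\le10$ and $A\ge a(1.76/1.375-2.56)\ge-0.48$. The first term therefore exceeds $-15.3$.

Next, $t>0.65$ and

$$-C_a\ge\frac{2(2\tau_2-\beta+1)}{(1-b)^2}-\frac1{1-b^2}\ge\frac{32}9\cdot2.1-\frac43>6.1 .$$

The second term therefore exceeds 20.

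For the third term, use $B>0$, $T_a\ge(1-a)^{-2}+(1+a)^{-2}\ge2$ and $\tau_2W-\sigma_2^2\ge\beta\tau_2$. These give

$$B_a+\Lambda B\ge B_a+\frac{2\tau_2}bB\ge2W+2\nu T(W-1)-4\nu^2(W-\nu).$$

Here $0.9<T<1.38$, $2/3\le\nu\le4/5$ and $W>0.9$. The last expression increases with $W$, and at $W=0.9$ it exceeds $1.8-0.23-0.6>0$. The sum of the three terms is thus positive.

**(iii) For $3/8\le a\le9/20$, $F>0$.** Here $1/10\le b\le1/4$, $0.28<t<0.74$, $T>1.29$ and $\tau_2>0.434$. Hence

$$A\ge a\Big(\frac{2.87}{1.45}-3.31\Big)>-0.6,\qquad B\ge1.29\tau_2+\beta(2\beta-0.71)>1.14\tau_2,$$

$$\frac C{\tau_2}\le\sigma_2-\beta+\frac{x_2}{e^{x_2}-1}<0.722-0.09+0.463<1.1 .$$

The concave function $t(1.14-1.1t)$ exceeds $0.23$ at both ends of the range of $t$. So $F>-0.6+8\cdot0.434\cdot0.23>0$.

**(iv) For $9/20\le a<1/2$, $F_a<0$.** Here $b\le1/10$, and

$$F_a=A_a+8t\left[B_a-tC_a-\Lambda(B-2tC)\right].$$

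We have $A_a<4.31+2.62-8.71<0$. Also $t<0.36$, $T>1.56$, $T_a<5.2$ and $\beta<b/(1-b)<0.26\tau_2$. It follows that $B>1.44\tau_2$ and $C<0.7\tau_2$. Since $\Lambda\ge2/(bx_2)>8.6$, we get $\Lambda(B-2tC)>7.9\tau_2$.

On the other hand, $\beta\nu\le b/(1-b)^2\le\sigma_2^2$ and $2\tau_2+1<2.23$ imply

$$B_a-tC_a\le T_aW-\frac{2\sigma_2^2}b\,(1.56-0.44-0.36\cdot2.23)<T_aW<6.6\tau_2 .$$

Hence $F_a<0$. Finally, as $a\to1/2$ we have $t\to0$ and $F\to\varepsilon+\tau_1-2\le-1/4$.

By (i)–(iv), *$F$ has exactly two zeros, $a_-\in(1/4,3/8)$ and $a_+\in(9/20,1/2)$. Both are simple, and $F>0$ precisely between them.* The corresponding mismatches are

$$q_\pm(l)=\cosh\frac{\ln(1-2a_\pm)}l-4\cosh\frac{\ln a_\pm}l+3 .\tag{18}$$

## IV. Stability results

### A. Zero mismatch ($q=0$)

The condition $q=0$ reads $\sinh(\kappa_1/2)/\sinh(\kappa_2/2)=1/2$. On the curve (4), this ratio is the value of $t$ for the distance $2l$ and the same $a$. It exceeds $0.65$ at $a=3/8$ and is below $0.36$ at $a=9/20$. Thus $q=0$ falls in range (iii), and $q_-<0<q_+$.

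Equation (3) shows that $N_{\rm as}'(k_c)<N_{\rm s}'(k_c)$, so $q_s<q_-$. The criteria of Section II C, applied to the signs of $N'$ found in Section III, now prove all parts of the main result.

### B. Negative mismatch ($q<0$)

Evaluating Eq. (15) by hand gives $q_-(1)\approx-3.0$. For $l=5$, the point $a=1/4$ corresponds to $q\approx-0.145$. The example $q=-0.2$ of Ref. [10] therefore lies below the window. The unstable initial part of the asymmetric branch seen there is explained as the backward segment of a subcritical SBB. The symmetric modes near $k_{\lim}$, reported there as stable on a finite chain, are unstable on the infinite one.

Negative mismatch also supports spectrally stable vortices. *Fix $l$ and $0<\rho<2^{1/l}$, and set $q=(\rho-4)k$. For all sufficiently large $k$, the vortex modes exist and the spectrum of $JL$ is purely imaginary.*

To prove this, note that $\mu=\rho k$ and $a/b\to\rho^l$. The phase difference $\varphi$ between the sites obeys $\cos\varphi=-a(1-b)/(2b)\to-\rho^l/2$, which gives existence. By Eq. (2), $S_{\rm v}/k^3$ is analytic in $(1/k,\mu/k)$ and equals $2\mu/k$ at $1/k=0$. Hence $N_{\rm v}'=4\mu+32k+O(1)>0$. Equation (5) becomes $n_r+2n_c+2n_i=2$, so $n_r$ is even.

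As $k\to\infty$, the operator $L/k$ converges in norm to a direct sum over uncoupled sites. The linear sites contribute positive definite blocks. Each nonlinear site carries a single-site mode with action $k^2\mu$, index one and $N'>0$. Its generalized kernel is two-dimensional and contains the negative direction. The limiting linearization thus has an isolated zero eigenvalue of algebraic multiplicity four, and its Hessian is uniformly positive on the complementary spectral subspace.

By norm continuity of the spectral projections, this splitting and this positivity persist for large $k$. The spectrum on the complementary subspace is then imaginary. Two of the other four eigenvalues remain at zero. By Hamiltonian symmetry, the last two form a real or an imaginary pair. Thus $n_c=0$ and $n_r\le1$. Since $n_r$ is even, it vanishes.

### C. Positive mismatch ($q>0$)

For $q>q_+$, the symmetric modes are stable up to $k_c$, while the asymmetric branch turns at a power below $N(k_c)$. Stable modes of both kinds therefore coexist at powers just below $N(k_c)$.

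Evaluating Eq. (16) by hand gives $q_+(2)\approx9.5$. This exceeds the estimate $4.9$ of Ref. [10], where the type of the SBB was discussed partly in terms of the power of the fundamental harmonic alone.

The estimates of Section III D include $\varepsilon=0$, and $F$ is analytic in $\varepsilon$ there. Since its zeros are simple, Eq. (18) gives

$$q_\pm(l)=Q_\pm\,l^{-2}+O(l^{-4}).$$

Hand evaluation gives $Q_-\approx-1.63$ and $Q_+\approx8.15$. No proof above uses these approximate threshold values.

### D. The square lattice

Now let $m,l\in\mathbb Z^2$, with $\Delta$ the five-point Laplacian. This extension was posed as a problem in Ref. [10]. Put $G=(\lambda-\frac12\Delta)^{-1}$. Sections II A and II C carry over if $s$ is replaced by $1/G(0)$ and $e^{-\kappa|m|}$ by $G(m)/G(0)$. The same table therefore lists all the modes.

The ratio $G(l)/G(0)$ is the mean of $(1+\lambda/2)^{-M}$, where $M$ is the time at which the simple random walk first hits $l$. By recurrence, it decreases from 1 to 0, so the SBB point is again unique.

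*If $|l|$ exceeds a constant independent of $q$, then the SBB is subcritical and all symmetric modes with $k\neq k_c$ are unstable.*

By Eq. (3) and Section II C, it suffices to prove $\Phi<0$ for $k\le k_c$. In that range $\max(a,b)\ge1/3$. Since $M\ge|l|$, it follows that $\min(k,\mu)\le2(3^{1/|l|}-1)$, which tends to zero uniformly in $q$.

Let $I_n=G^n(0)+G^n(l)$, where $G^n$ is the operator power. Equation (11) holds with

$$\eta=I_2/I_1\le1/\lambda,\qquad\theta=2I_1I_3/I_2^2-2\ge0 .$$

We have $G^n(0)\le I_n\le2G^n(0)$. As $\lambda\to0$, the quantities $G^n(0)$ for $n=1,2,3$ are of order $\ln(1/\lambda)$, $\lambda^{-1}$ and $\lambda^{-2}$. Hence $\eta$ and $\theta$ both diverge, uniformly in $l$.

Choose $\lambda_0$ such that $\theta\ge3$ for $\lambda\le\lambda_0$. If $k,\mu\le\lambda_0$, then

$$\Phi\le-4\eta_1^2+16\eta_1\eta_2-48\eta_2^2<0 .$$

Otherwise one of $\eta_1,\eta_2$ is at most $1/\lambda_0$. The other diverges with $|l|$, and its square enters Eq. (11) with a coefficient at most $-4$. So $\Phi<0$ for large $|l|$ in this case too.

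## V. Conclusion

In the chain with two χ⁽²⁾ sites, supercritical symmetry breaking occurs in exactly one interval of the mismatch, which contains the phase-matching point. For $l\ge2$, a sweep of $q$ changes the type of the SBB twice, and for $l=1$ it does so once. The window shrinks as $l^{-2}$, and it is absent for distant sites on the square lattice. On the chain, the stability of the symmetric and asymmetric modes is settled everywhere except at the turning and bifurcation points themselves.

We have not determined the stability of antisymmetric modes outside the existence domain of the vortices, or that of the vortices at moderate mismatch. The type of the SBB for nearby sites on the square lattice also remains open.

## References

1. J. C. Eilbeck, P. S. Lomdahl and A. C. Scott, Physica D **16**, 318 (1985).
2. T. Mayteevarunyoo, B. A. Malomed and G. Dong, Phys. Rev. A **78**, 053601 (2008).
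3. M. I. Molina and G. P. Tsironis, Phys. Rev. B **47**, 15330 (1993).
4. V. A. Brazhnyi and B. A. Malomed, *Spontaneous symmetry breaking in Schrödinger lattices with two nonlinear sites*, arXiv:1105.0266.
5. V. A. Brazhnyi and B. A. Malomed, *Localized modes in two-dimensional Schrödinger lattices with a pair of nonlinear sites*, arXiv:1403.6653.
6. A. A. Sukhorukov, Yu. S. Kivshar and O. Bang, *Two-color nonlinear localized photonic modes*, arXiv:patt-sol/9901004.
7. A. Shapira, N. Voloch-Bloch, B. A. Malomed and A. Arie, *Spatial quadratic solitons guided by narrow layers of a nonlinear material*, arXiv:1105.0100.
8. O. Bang, P. L. Christiansen and C. B. Clausen, Phys. Rev. E **56**, 7257 (1997).
9. Z. Xu and A. A. Sukhorukov, *Spatial-spectral vortex solitons in quadratic lattices*, arXiv:0903.1890.
10. V. A. Brazhnyi and B. A. Malomed, *Symmetric and asymmetric localized modes in linear lattices with an embedded pair of χ⁽²⁾-nonlinear sites*, arXiv:1207.2091.
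11. M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987).
12. Z. Lin and C. Zeng, *Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs*, arXiv:1703.04016.
13. R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed. (De Gruyter, 2012), Chapters 6 and 7.
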